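\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\rnz}{{\mathbb R^{n+1}_+}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\ls}{\lesssim}
\newcommand{\vp}{\varphi}
\newcommand{\bmo}{{\mathrm{BMO}_{\rho,L^\ast}(\rn)}}
\newcommand{\vmo}{{\mathrm{VMO}_{\rho,L^\ast}(\rn)}}
\newcommand{\bw}{{B_{\omega,L}(\rn)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Direct Proof of the Duality between VMO Spaces and
Banach Completions of Orlicz-Hardy Spaces Associated with Operators
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B35; Secondary 42B30, 46B10.
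\endgraf{\it Key words and phrases.} analytic semigroup, Orlicz function,
VMO, Carleson measure, molecule, predual space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}\small
\noindent{\bf Abstract.} Let $L$ be an operator in $L^2(\rn)$ with a bounded
$H_\infty$-calculus and Poisson type heat kernel bounds of order $\theta(L)$.
Let $\omega$ be an Orlicz function of upper type $1$ whose critical lower type
exceeds $n/(n+\theta(L))$, and let $\rho(t)=t^{-1}/\omega^{-1}(t^{-1})$. Jiang
and Yang proved that the dual of $\vmo$ is $\bw$, the Banach completion of the
associated Orlicz-Hardy space. We give a short proof of this theorem from the
definitions. The Hahn-Banach theorem in a $c_0$-sum of Hilbert spaces writes a
given functional as a series of molecules. One approximation theorem supplies
both the norm estimate and the uniqueness of the representing element. Neither
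Hardy space theory nor the duality or atomic decomposition of tent spaces is used.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Coifman and Weiss \cite{cw} realized $H^1(\rn)$ as the dual of the closure of
$C_c(\rn)$ in $\mathrm{BMO}(\rn)$. For $p<1$, Janson \cite{ja} obtained the
corresponding result for the Banach completion of $H^p(\rn)$.

For an operator $L$ with heat kernel bounds, Duong and Yan \cite{dy} identified
the dual of the Hardy space $H^1_L(\rn)$, and Deng, Duong, Song, Tan and Yan
\cite{ddsty} found a predual of VMO type. Jiang, Yang and Zhou \cite{jyz}
developed the theory of the Orlicz-Hardy space $H_{\omega,L}(\rn)$. Jiang and
Yang \cite[Theorem 4.4]{jy} then proved that
\begin{equation}\label{1.1}
(\vmo)^\ast=\bw,
\end{equation}
where $\bw$ is the space of $\ell^1$-sums of molecules. Versions for other
operators appear in \cite{jy2,sx,lyy,bui,lly}.

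The proof in \cite{jy} begins by computing the dual of a vanishing tent space,
extending a theorem of Wang \cite{w}. This step uses the atomic decomposition
and the duality of tent spaces, together with a compactness lemma of Coifman and
Weiss. The result is then transferred to $\rn$ by a tent space characterization
of $\vmo$ and a density theorem. The transfer relies on the Hardy space theory,
the reproducing formula and the Carleson measure characterization in \cite{jyz}.
The later papers \cite{jy2,lyy,lly} also pass through the dual of a vanishing
tent space.

The purpose of this paper is to prove \eqref{1.1}, under the same assumptions,
without quoting any of these results. From operator theory we take only the
kernel bound \eqref{2.1} and the quadratic estimate \eqref{2.2}. Let $U$ be the
transpose of the map that turns tent atoms into molecules. If we restrict $Uf$
to a discrete family of tents, then $\vmo$ becomes a subspace of a $c_0$-sum of
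Hilbert spaces. A functional on this sum is an $\ell^1$-sequence of multiples of
tent atoms, so its restriction to $\vmo$ is a series of molecules. Two things
remain to be checked: that the embedding is bounded below, and that $\vmo$
separates the points of $\bw$. Both follow from a single bounded approximation
of BMO functions by VMO functions.

Several of the ideas are borrowed. Embedding a ``little $o$'' space into a space
of functions vanishing at infinity goes back to de Leeuw \cite{dl}. Perfekt
\cite{p} turned this into a general method, and D'Onofrio, Greco, Perfekt,
Sbordone and Schiattarella \cite{dgpss} derived atomic decompositions from it.
In those two papers bounded approximation is a hypothesis; here it is proved.
The decompositions in Propositions \ref{p3.1} and \ref{p3.2} are the customary
ones from \cite{dy,ddsty,jy}, and truncations of $Uf$ were used for VMO
functions in \cite[Lemma 4.10]{jy}. Our contribution is the shorter route through
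these ideas, in which one two-scale kernel bound serves for all the estimates.

Section \ref{s2} contains the assumptions and the definition of $\bmo$. In
Section \ref{s3} we prove two local estimates and the approximation theorem
(Theorem \ref{t3.1}). In Section \ref{s4} we deduce \eqref{1.1}
(Theorem \ref{t4.1}).

Finally, we fix some notation. We write $a\ls b$ when $a\le Cb$, where $C$ depends
only on $n$, $L$, $\omega$ and the parameters and auxiliary functions fixed
below. Pointwise estimates are meant almost everywhere. The half-space $\rnz$
carries the measure $dy\,dt/t$. As in \cite{jy}, pairings are bilinear, so
$L^\ast$ satisfies $\int (Lf)g=\int f(L^\ast g)$; complex conjugation converts
it into the Hilbert space adjoint.

\section{Preliminaries}\label{s2}

\subsection{Assumptions on the operator $L$}

Let $L$ be a sectorial operator in $L^2(\rn)$ of angle less than $\pi/2$.

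\medskip
\noindent{\bf Assumption (a).} The operator $e^{-tL}$ has a kernel bounded by
$t^{-n/m}G(|x-y|/t^{1/m})$. Here $m>0$, and $G$ is positive, bounded and
decreasing, with $r^{n+\epsilon}G(r)\to0$ as $r\to\infty$ for some $\epsilon>0$.
The supremum of these $\epsilon$ is denoted by $\theta(L)\in(0,\infty]$.

\medskip
\noindent{\bf Assumption (b).} The operator $L$ is injective, has dense range,
and has a bounded $H_\infty$-calculus in $L^2(\rn)$.

\medskip
Let $\ce$ be the linear span of the functions $z^ke^{-jz}$, with integers
$k\ge0$ and $j\ge1$. It is closed under products and differentiation. We use two
standard consequences of the assumptions, both valid for $L$ and for $L^\ast$.
First, if $\psi\in\ce$ and $0<\epsilon<\theta(L)$, then the kernel of
$\psi(t^mL)$ satisfies
\begin{equation}\label{2.1}
|\psi(t^mL)(x,y)|\le C_{\psi,\epsilon}\,
\frac{t^\epsilon}{(t+|x-y|)^{n+\epsilon}}.
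\end{equation}
This is the usual bound for time derivatives of the heat kernel \cite{dr,cd}.
Second, by \cite{m}, if $\psi\in\ce$ and $\psi(0)=0$, then
\begin{equation}\label{2.2}
\int_0^\infty\|\psi(t^mL)F\|_{L^2(\rn)}^2\,\frac{dt}t\ls\|F\|_{L^2(\rn)}^2.
\end{equation}
The dual form of \eqref{2.2} is
\begin{equation}\label{2.3}
\Big\|\int_0^\infty\psi(t^mL)H(\cdot,t)\,\frac{dt}t\Big\|_{L^2(\rn)}
\ls\|H\|_{L^2(\rnz)}.
\end{equation}
From now on we write
$$\psi_t\equiv\psi(t^mL^\ast)\qquad\text{for }\psi\in\mathbb C+\ce.$$
Since the semigroup is bounded and analytic, these operators are bounded on
$L^2(\rn)$ uniformly in $t$, and $\psi_t\to\psi(0)I$ strongly as $t\to0$.

\subsection{Functions on which the semigroup acts}

Let $\cm_\kappa=L^2(\rn,(1+|x|)^{-n-\kappa}dx)$. Put $\cm=\cm_{\theta(L)}$ if
$\theta(L)<\infty$, and $\cm=\bigcup_{\kappa>0}\cm_\kappa$ otherwise. By the
Cauchy-Schwarz inequality, $\cm_\kappa$ is contained in
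$$L^1_\epsilon\equiv L^1(\rn,(1+|x|)^{-n-\epsilon}dx)$$
when $\epsilon>\kappa/2$. Thus every $f\in\cm$ lies in $L^1_\epsilon$ for some
$\epsilon<\theta(L)$. By \eqref{2.1}, the operators $\psi_t$ are bounded on this
space, locally uniformly in $t\in(0,\infty)$. As $L^2(\rn)$ is dense in
$L^1_\epsilon$, identities between these operators remain valid on $\cm$,
including those that involve integration over a compact range of $t$.

\subsection{Orlicz functions}

A positive function $\omega$ on $(0,\infty)$ has upper (respectively lower) type
$p$ if $\omega(\tau t)\le C\tau^p\omega(t)$ for all $t>0$ and all $\tau\ge1$
(respectively $0<\tau\le1$). Let $\widetilde p_0(\omega)$ be the supremum of its
lower types.

\medskip
\noindent{\bf Assumption (c).} The function $\omega$ is continuous, strictly
increasing and subadditive. It has upper type $1$, and
$n/(n+\theta(L))<\widetilde p_0(\omega)\le1$.

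\medskip
Set $\rho(t)=t^{-1}/\omega^{-1}(t^{-1})$ and $\vp(r)=\rho(|B(0,r)|)$. Fix
arbitrary integers
\begin{equation}\label{2.4}
s\ge s_1\ge s_0\ge\Big\lfloor\frac nm\Big(\frac1{\widetilde p_0(\omega)}-1\Big)
\Big\rfloor,
\end{equation}
and put $M=s_0+1$. By \eqref{2.4} and Assumption (c), we can choose $\beta$ and
$\gamma$ with
$$n\Big(\frac1{\widetilde p_0(\omega)}-1\Big)<\beta<\gamma<\min\{\theta(L),\,mM\}.$$
Then
\begin{equation}\label{2.5}
\vp(r)\ls\vp(R)\ls(R/r)^\beta\vp(r)\qquad(0<r\le R).
\end{equation}
Indeed, let $0<a\le b$ and $\xi=\omega^{-1}(1/a)/\omega^{-1}(1/b)$. Since
$\omega$ has upper type $1$ and lower type $p=n/(n+\beta)$, we have
$b/a\ls\xi\ls(b/a)^{1/p}$. Now use $\rho(b)/\rho(a)=\xi a/b$.

\subsection{The space $\bmo$}

We shall work with the functions
$$d(z)=(1-e^{-z})^M,\qquad q(z)=ze^{-z},\qquad
u(z)=c\,z^{s+1}e^{-z}(1-e^{-z})^{s_1+1},$$
where $c>0$ is determined by $\int_0^\infty q(t^m)u(t^m)\,dt/t=1$. Note that
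$1-d\in\ce$, and that
$$u=vd\qquad\text{with }v\in\ce,\quad v(0)=0.$$

\begin{defn}\label{d2.1}
For $f\in\cm$ and $(x,r)\in\rnz$, let
$$O_f(x,r)=\frac1{\vp(r)}\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|d_rf(y)|^2\,dy
\Big)^{1/2}.$$
The space $\bmo$ consists of the $f\in\cm$ with
$\|f\|_\ast\equiv\sup O_f<\infty$, taken modulo those with $\|f\|_\ast=0$.
\end{defn}

\section{$\vmo$ and bounded approximation}\label{s3}

Assumptions (a), (b) and (c) are in force from now on. A function on $\rnz$
\emph{vanishes at infinity} if it tends to $0$ as $(x,r)$ leaves every compact
subset of $\rnz$.

\begin{defn}\label{d3.1}
The space $\vmo$ is the subspace of those $f\in\bmo$ for which $O_f$ vanishes at
infinity.
\end{defn}

In \cite[Definition 3.1]{jy} one asks that $O_f(x,r)\to0$ uniformly in each of
three regimes: $r\to0$, $r\to\infty$, and $\operatorname{dist}(0,B(x,r))\to\infty$.
This is the same condition. Each regime leaves every compact set, and a sequence
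that leaves every compact set has a subsequence in one of the regimes.

The tent over $B=B(x,r)$ is $\widehat B=\{(y,t)\in\rnz:|y-x|+t\le r\}$. For a
measurable function $H$ on $\rnz$, put
$$C_H(x,r)=\frac{\|H\|_{L^2(\widehat B)}}{|B|^{1/2}\vp(r)},\qquad
\|H\|_T=\sup C_H.$$
We also put $Uf(y,t)=u_tf(y)$ and
$$h_t(x)=\frac{t^\gamma}{(t+|x|)^{n+\gamma}}.$$
By \eqref{2.1}, the kernel of $\psi_t$ is $\ls h_t(x-y)$ for each $\psi\in\ce$.

\begin{lem}\label{l3.1}
Let $\psi\in\ce$, and let $\eta\in\mathbb C+\ce$ have a zero of order at least
$K\ge1$ at the origin. For $0<t\le r$, the kernel of $\psi_r\eta_t$ is
$\ls(t/r)^{mK}h_r(x-y)$.
\end{lem}

\begin{proof}
With $\tau=(t/r)^m\le1$, Taylor's formula gives
$$\psi(z)\eta(\tau z)=\tau^K\int_0^1\frac{(1-\sigma)^{K-1}}{(K-1)!}\,
z^K\psi(z)\eta^{(K)}(\sigma\tau z)\,d\sigma.$$
The integrand is a combination of a fixed number of functions
$z^ke^{-\lambda z}$, with bounded coefficients, bounded $k$, and
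$1\le\lambda\ls1$. Substitute $z=r^mL^\ast$ and apply \eqref{2.1}.
\end{proof}

For $f\in\bmo$ and $0<\tau\le1$, set
$$W_f(x,r,\tau)=\int_\rn h_1(y)\,O_f(x+ry,\tau r)\,dy.$$
Clearly $W_f\ls\|f\|_\ast$.

\begin{lem}\label{l3.2}
Let $f\in\bmo$, $\psi\in\ce$, $0<t\le r$ and $x'\in B(x,r/2)$. Then
\begin{align}
\int_\rn h_r(x'-y)|d_tf(y)|\,dy&\ls\vp(t)\,W_f(x,r,t/r),\label{3.1}\\
|\psi_t(\chi_{\rn\setminus B(x,r)}d_rf)(x')|&\ls(t/r)^\gamma\vp(r)\,W_f(x,r,1).
\label{3.2}
\end{align}
In particular, since $u_t=v_td_t$,
\begin{equation}\label{3.3}
|Uf(x,t)|\ls\vp(t)\,W_f(x,t,1).
\end{equation}
\end{lem}

\begin{proof}
We have $h_r(x'-y)\ls h_r(x-z)$ whenever $|y-z|<t$. Average this over
$z\in B(y,t)$, and use Fubini's theorem and the Cauchy-Schwarz inequality. The
left side of \eqref{3.1} is then $\ls\vp(t)\int h_r(x-z)O_f(z,t)\,dz$, which is
the right side. If $y\notin B(x,r)$, then $h_t(x'-y)\ls(t/r)^\gamma h_r(x'-y)$,
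so \eqref{3.2} follows from \eqref{3.1}.
\end{proof}

\begin{prop}\label{p3.1}
If $f\in\bmo$, then $\|Uf\|_T\ls\|f\|_\ast$. If $f\in\vmo$, then $C_{Uf}$
vanishes at infinity.
\end{prop}

\begin{proof}
Let $B=B(x,r)$ and write
$$u_tf=u_t(\chi_Bd_rf)+u_t(\chi_{\rn\setminus B}d_rf)+(1-d)_rv_t(d_tf).$$
On the tent over $B(x,r/2)$, estimate the first term by \eqref{2.2} and the
second by \eqref{3.2}. By Lemma \ref{l3.1} with $K=1$, \eqref{3.1} and
\eqref{2.5}, the third is $\ls(t/r)^m\vp(r)W_f(x,r,t/r)$. Hence
$$C_{Uf}(x,r/2)\ls O_f(x,r)+W_f(x,r,1)+
\Big(\int_0^1\tau^{2m}\,W_f(x,r,\tau)^2\,\frac{d\tau}\tau\Big)^{1/2}.$$
This proves the first assertion. For fixed $y$ and $\tau$, the map
$(x,r)\mapsto(x+ry,\tau r)$ is a homeomorphism of $\rnz$. The second assertion
therefore follows by dominated convergence.
\end{proof}

\begin{prop}\label{p3.2}
Let $H\in L^2(\rnz)$ have compact support, and put
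$\Pi H=\int_0^\infty q_tH(\cdot,t)\,dt/t$. Then $\Pi H\in\vmo$ and
$\|\Pi H\|_\ast\ls\|H\|_T$.
\end{prop}

\begin{proof}
By \eqref{2.3}, $\Pi H\in L^2(\rn)\subset\cm$. Let
$\delta=\min\{\gamma,m,mM-\gamma\}>0$. For all $r,t>0$,
\begin{equation}\label{3.4}
|(d_rq_t)(x,y)|\ls\min\Big\{\frac tr,\frac rt\Big\}^\delta
\frac{r^\gamma}{(t+|x-y|)^{n+\gamma}}.
\end{equation}
For $t\ge r$, this follows from Lemma \ref{l3.1} with $\psi=q$, $\eta=d$ and
$K=M$. For $t\le r$, write $d_rq_t=q_t-(1-d)_rq_t$, and use \eqref{2.1} for the
first term and Lemma \ref{l3.1} with $K=1$ for the second.

Fix $B=B(x,r)$. Split $H$ into the finite sum $\sum_{j\ge1}H_j$, where $H_1$ is
the part on $\widehat{2B}$ and $H_j$, for $j\ge2$, is the part on
$\widehat{2^jB}\setminus\widehat{2^{j-1}B}$. By \eqref{2.3} and \eqref{2.5},
$$\|d_r\Pi H_1\|_{L^2(\rn)}\ls|B|^{1/2}\vp(r)\,C_H(x,2r).$$
If $j\ge2$, $x'\in B$ and $H_j(y,t)\ne0$, then $t+|x'-y|\ge2^{j-2}r$. So
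\eqref{3.4} and the Cauchy-Schwarz inequality give
$$|d_r\Pi H_j(x')|\ls\frac{r^\gamma|2^jB|^{1/2}}{(2^jr)^{n+\gamma}}\,
\|H\|_{L^2(\widehat{2^jB})}\ls2^{-j\gamma}\vp(2^jr)\,C_H(x,2^jr).$$
Summing and using \eqref{2.5}, we obtain
\begin{equation}\label{3.5}
O_{\Pi H}(x,r)\ls\sum_{j=1}^\infty2^{-j(\gamma-\beta)}\,C_H(x,2^jr).
\end{equation}
This gives the norm bound.

Since $H$ has compact support, there are $r_0,R_0>0$ such that $C_H(x,r)=0$
unless $r\ge r_0$ and $|x|\le r+R_0$. In that region $C_H(x,r)$ is at most a
constant times $r^{-n/2}$, by \eqref{2.5}. Thus $C_H$ is bounded and vanishes at
infinity. By \eqref{3.5} and dominated convergence, so does $O_{\Pi H}$.
\end{proof}

\begin{thm}\label{t3.1}
For every $f\in\bmo$ there are $f_k\in\vmo$, $k\in\mathbb N$, such that
\begin{equation}\label{3.6}
\sup_k\|f_k\|_\ast\ls\|Uf\|_T\qquad\text{and}\qquad
\lim_{k\to\infty}O_{f-f_k}(x,r)=0\ \text{ for all }(x,r).
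\end{equation}
Consequently, $\|f\|_\ast\ls\|Uf\|_T$.
\end{thm}

\begin{proof}
Let $\Phi(z)=\frac1m\int_z^\infty q(w)u(w)\,dw/w$. Then $\Phi\in\ce$,
$\Phi(0)=1$, and
$$\int_a^bq_tu_t\,\frac{dt}t=\Phi_a-\Phi_b\qquad(0<a<b<\infty).$$
Let $f_k=\Pi(\chi_{E_k}Uf)$, where $E_k=\{(y,t):|y|\le l_k,\ 1/k\le t\le k\}$ and
$l_k$ is chosen below. By Propositions \ref{p3.1} and \ref{p3.2}, $f_k\in\vmo$
and $\|f_k\|_\ast\ls\|Uf\|_T$. By \eqref{3.3} and \eqref{3.4}, for $r\le k$,
$$|d_rf_k(x)-(\Phi_{1/k}-\Phi_k)d_rf(x)|\le
C_k\|f\|_\ast\int_{|y|>l_k}h_1(x-y)\,dy,$$
with $C_k$ independent of $l_k$. Take $l_k$ so large that this is at most $1/k$
for $|x|\le k$. It remains to prove, for each fixed $r$, that $\Phi_td_rf$ tends
in $L^2_{\rm loc}(\rn)$ to $d_rf$ as $t\to0$, and to $0$ as $t\to\infty$.

For the first limit, let $B=B(x,r)$. Then $\Phi_t(\chi_Bd_rf)\to\chi_Bd_rf$ in
$L^2(\rn)$, while $\Phi_t(\chi_{\rn\setminus B}d_rf)\to0$ uniformly on
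$B(x,r/2)$ by \eqref{3.2}.

For the second we use averages, as in the proof of the mean ergodic theorem.
Given $N\in\mathbb N$, let
$$R=N^{1/m}r,\qquad S(z)=\Big(\frac1N\sum_{j=0}^{N-1}e^{-jz}\Big)^M.$$
Then $S(0)=1$ and $S(z)d(z)=N^{-M}d(Nz)$, so that
$$\Phi_td_rf=\Phi_t(1-S)_r\,d_rf+N^{-M}\Phi_t\,d_Rf.$$
For $t\ge R$, Lemma \ref{l3.1}, \eqref{3.1} and \eqref{2.5} give
$$\|\Phi_td_rf\|_{L^\infty(\rn)}\le
\big[C_N(r/t)^m+CN^{\beta/m-M}\big]\vp(r)\|f\|_\ast,$$
where $C$ does not depend on $N$. Let $t\to\infty$ and then $N\to\infty$, and
recall that $\beta<mM$. This proves \eqref{3.6}. The last assertion follows
because $O_f=\lim_kO_{f_k}$.
\end{proof}

\begin{rem}\label{r3.1}
Apply \eqref{3.5} to $\chi_{E_k}Uf$ and let $k\to\infty$. This gives
$O_f(x,r)\ls\sum_j2^{-j(\gamma-\beta)}C_{Uf}(x,2^jr)$. Hence a function
$f\in\bmo$ lies in $\vmo$ if and only if $C_{Uf}$ vanishes at infinity. We need
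this only for Remark \ref{r4.1}.
\end{rem}

\section{The predual of $\bw$}\label{s4}

\subsection{Molecules}

An \emph{atom} is a function $a$ on $\rnz$ that vanishes outside some tent
$\widehat B$ and satisfies $\|a\|_{L^2(\widehat B)}\le|B|^{-1/2}\rho(|B|)^{-1}$.
The corresponding $(\omega,s,s_1)$-\emph{molecule} is
$$\alpha=\int_0^\infty u(t^mL)\,a(\cdot,t)\,\frac{dt}t.$$
It belongs to $L^2(\rn)$ by \eqref{2.3}.

\begin{lem}\label{l4.1}
Let $a$ and $\alpha$ be as above, and let $f\in\bmo$. Then
\begin{equation}\label{4.1}
\int_\rn f\alpha\,dx=\int_{\widehat B}a\,Uf\,\frac{dy\,dt}t
\qquad\text{and}\qquad\Big|\int_\rn f\alpha\,dx\Big|\ls\|f\|_\ast.
\end{equation}
\end{lem}

\begin{proof}
For $f\chi_{2B}\in L^2(\rn)$, the identity is the duality between \eqref{2.2}
and \eqref{2.3}. For $f\chi_{\rn\setminus2B}$, it is Fubini's theorem. To justify
the latter, use \eqref{2.1} with an $\epsilon$ such that $f\in L^1_\epsilon$,
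and note that $\int_{\widehat B}|a|\,t^\epsilon\,dy\,dt/t<\infty$. The inequality
follows from the Cauchy-Schwarz inequality and Proposition \ref{p3.1}.
\end{proof}

The following is \cite[Definition 4.3]{jy}, with the pairing of
\cite[Remark 4.1]{jy}.

\begin{defn}\label{d4.1}
The space $\bw$ consists of the elements of $(\bmo)^\ast$ of the form
$g=\sum_j\lambda_j\alpha_j$, where the $\alpha_j$ are molecules and
$\{\lambda_j\}_j\in\ell^1$. Thus
$$\langle f,g\rangle=\sum_j\lambda_j\int_\rn f\alpha_j\,dx\qquad(f\in\bmo).$$
The norm $\|g\|_\bw$ is the infimum of $\sum_j|\lambda_j|$ over all such
representations.
\end{defn}

This space is called the Banach completion of $H_{\omega,L}(\rn)$ because the
latter embeds in it densely. That fact plays no part in the statement or the
proof below.

\subsection{The dual of $\vmo$}

\begin{thm}\label{t4.1}
Let Assumptions {\rm(a)}, {\rm(b)} and {\rm(c)} hold, and let $s$, $s_1$, $s_0$
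satisfy \eqref{2.4}. Then $(\vmo)^\ast=\bw$ with equivalent norms. More
precisely:

{\rm(i)} Each $g\in\bw$ defines a functional $\ell(f)=\langle f,g\rangle$ on
$\vmo$, and $\|\ell\|\ls\|g\|_\bw$.

{\rm(ii)} Each $\ell\in(\vmo)^\ast$ arises in this way from exactly one
$g\in\bw$, and $\|g\|_\bw\ls\|\ell\|$.
\end{thm}

\begin{proof}
Part (i) is immediate from Lemma \ref{l4.1}. We prove (ii).

\smallskip
\emph{Existence.} Enumerate the balls $B(2^k\nu,(1+\sqrt n)2^k)$, with
$k\in\mathbb Z$ and $\nu\in\mathbb Z^n$, as $B_i=B(x_i,r_i)$, $i\in\mathbb N$.
Every ball lies in some $B_i$ of comparable radius, so
$\|H\|_T\ls\sup_iC_H(x_i,r_i)$ by \eqref{2.5}. Moreover, each compact subset of
$\rnz$ contains only finitely many of the points $(x_i,r_i)$.

Let $Y$ be the $c_0$-sum of the Hilbert spaces $L^2(\widehat{B_i})$. For
$f\in\vmo$, put
$$Jf=\big\{w_i^{-1}\,Uf|_{\widehat{B_i}}\big\}_i,\qquad
w_i=|B_i|^{1/2}\rho(|B_i|).$$
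The $i$-th entry has norm $C_{Uf}(x_i,r_i)$. Hence $Jf\in Y$ by Proposition
\ref{p3.1}, and $\|f\|_\ast\ls\|Jf\|_Y$ by Theorem \ref{t3.1}.

By the Hahn-Banach theorem, $Jf\mapsto\ell(f)$ extends to a functional on $Y$ of
norm $\ls\|\ell\|$. The dual of $Y$ is the $\ell^1$-sum of the same Hilbert
spaces. So there are unit vectors $b_i\in L^2(\widehat{B_i})$ and numbers
$\lambda_i\ge0$, with $\sum_i\lambda_i\ls\|\ell\|$, such that
$$\ell(f)=\sum_i\lambda_i\int_{\widehat{B_i}}\frac{b_i}{w_i}\,Uf\,\frac{dy\,dt}t
\qquad(f\in\vmo).$$
Each $b_i/w_i$, extended by zero, is an atom. Let $\alpha_i$ be its molecule and
$g=\sum_i\lambda_i\alpha_i$. Then $\|g\|_\bw\ls\|\ell\|$, and
$\ell(f)=\langle f,g\rangle$ by \eqref{4.1}.

\smallskip
\emph{Uniqueness.} Suppose that $g=\sum_j\lambda_j\alpha_j\in\bw$ annihilates
$\vmo$. Let $f\in\bmo$, and take $f_k$ as in Theorem \ref{t3.1}. By \eqref{3.6}
and dominated convergence, $W_{f-f_k}\to0$ pointwise. Hence $U(f-f_k)\to0$ almost
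everywhere, by \eqref{3.3}. By Proposition \ref{p3.1}, this sequence is bounded
in each $L^2(\widehat B)$, so it tends to $0$ weakly there.

Now \eqref{4.1} shows that $\int(f-f_k)\alpha_j\,dx\to0$ for each $j$, and that
these integrals are bounded uniformly in $j$ and $k$. Since
$\{\lambda_j\}_j\in\ell^1$, we conclude that
$$\langle f,g\rangle=\lim_{k\to\infty}\langle f_k,g\rangle=0.$$
Thus $g=0$ in $(\bmo)^\ast$, which completes the proof.
\end{proof}

\begin{rem}\label{r4.1}
In \cite{jy} the indices are dropped from the notation because the spaces do not
depend on them. These identifications also follow from the above. Take $s_0$ as
small as \eqref{2.4} allows, so that all the molecules of \cite{jy} are admitted.

(i) Let $\sigma\ge s_0$ and $f\in\bmo$. Since $(1-e^{-z})^{\sigma-s_0}-1\in\ce$,
estimate \eqref{3.1} shows that the oscillation of $f$, defined with $\sigma$ in
place of $s_0$, is bounded. With $s=s_1=\sigma$, the same operator $U$ serves for
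both orders. By Proposition \ref{p3.1} and Theorem \ref{t3.1}, both norms are
equivalent to $\|Uf\|_T$. By Remark \ref{r3.1}, both vanishing conditions say that
$C_{Uf}$ vanishes at infinity. So they define the same subspace of $\bmo$.

(ii) The uniqueness argument uses only that $\{f_k\}_k$ is bounded and that
$O_{f-f_k}\to0$. It therefore applies to a series that mixes molecules of two
different orders $(s,s_1)$. Together with the existence part, this shows that the
two resulting spaces $\bw$ coincide, with equivalent norms.
\end{rem}

\end{document}
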